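# Quantum superintegrable systems in a static electromagnetic field with integrals of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum particle in three dimensions in a real analytic static electromagnetic field with $\vec B\not\equiv0$, possessing first order integrals of the type $(P_1,P_2)$, $(L_3,P_3)$ or $(L_1,L_2,L_3)$. Marchesiello, Šnobl and Winternitz looked for additional integrals of order at most two in these classes. We remove the restriction on the order and classify the superintegrable systems completely. In the first class they form six explicit families, together with the helical undulator. An additional integral of order at most five always exists, this bound is sharp, and exactly two systems are maximally superintegrable. The second class contains four families, none maximally superintegrable. In the third class only the modified Coulomb and oscillator potentials are maximally superintegrable.

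## 1. Introduction

The aim of this article is to find all quantum superintegrable systems in the three symmetry classes introduced in [1], with no bound on the order of the additional integrals.

In units with $\hbar=1$ and mass $1/2$, the Hamiltonian is
$$H=(\vec P+\vec A)^2+V,\qquad \vec P=-i\nabla. \tag{1}$$
We assume that $\vec B=\nabla\times\vec A$ is not identically zero, and that the fields are real analytic on a slab, a cylindrical shell or a spherical shell, according to the symmetry. An *integral* is a linear differential operator with smooth coefficients commuting with $H$. As in [1, 2], integrals are *independent* if they satisfy no symmetrized polynomial relation. The system is *superintegrable* if it has four independent integrals and *maximally superintegrable* if it has five.

The search in [1] produced the constant magnetic field, the helical undulator and the Coulomb problem with a monopole. Classical systems with second order integrals were later classified under the assumption of Cartesian [3, 4] or cylindrical [5] separability. Examples with higher order integrals appear in [4, 5, 6]. Quantum integrability with second order integrals was studied in [7, 8, 9]. The monopole with an oscillator potential has integrals of fourth order [10, 11, 12]. The classifications in these papers all fix the order in advance.

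We reduce the problem to ordinary differential equations depending polynomially on the separation constants, and analyse their complex singularities. Section 2 develops the tools. Sections 3, 4 and 5 treat the three classes and end with Theorems 1, 2 and 3, respectively.

## 2. Determining equations for integrals of arbitrary order

### 2.1 Reduction to one variable

The principal symbol of an integral commutes with $\vec p^{\,2}$. It is therefore a Killing tensor, i.e. a polynomial in $\vec p$ and $\vec l=\vec x\times\vec p$. Hence the integrals of order at most $N$ form a finite dimensional space $\mathcal I_N$. A conserved $P_i$ acts nilpotently on it, so every integral is polynomial in the corresponding $x_i$.

We shall use the following count. In a finitely generated graded domain of transcendence degree five, a subalgebra $S$ of smaller transcendence degree has $\dim S_{\le N}=O(N^4)$. Indeed, for $\theta$ transcendental over $S$ the spaces $\theta^iS_{\le N}$, $i\le N$, are independent. Five independent integrals, however, give $\dim\mathcal I_N\ge cN^5$. Thus *the principal symbols of a maximally superintegrable system cannot all commute with $p_3$, nor all with $l_3$, nor all with $\vec l^{\,2}$.*

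In the gauges of [1], the first two classes separate to $\psi''=Q\psi$, where
$$Q=(k_1+A_1(z))^2+(k_2+A_2(z))^2+V(z)-E \tag{2}$$
in the variable $z$, or
$$Q=(m+a(r))^2+r^2\big[(k+C(r))^2+V(r)-E\big] \tag{3}$$
in the variable $x=\log r$. In (3) the vector potential is $a\,d\phi+C\,dz$. We call $E$ and the eigenvalues $k_1,k_2$ or $m,k$ of the first order integrals the *parameters*. We write
$$L_fq=2qf'+q'f,\qquad D_Qf=-\tfrac12f'''+L_fQ. \tag{4}$$

Division by $H$ brings an operator commuting with both first order integrals to a unique form $f\partial+g$. Here $f,g$ are polynomial in the parameters, which stand for operators placed on the right. Three kinds of integrals must be considered.

* **Integrals commuting with both first order integrals.** The conditions are $g=-f'/2+\mathrm{const}$ and $D_Qf=0$. Put $\lambda=k_1^2+k_2^2-E$, of degree one, in (2), and $\lambda=k^2-E$, of degree two, in (3). The top degree part of $Q$ is $\ell=\lambda+2k_1A_1+2k_2A_2$ or $\ell=m^2+\lambda r^2$. The top part $F$ of $f$ satisfies $(F^2\ell)'=0$. Since the irreducible factor $\ell$ varies with the point, $F=0$. So these integrals are polynomials in $H$ and the first order integrals.

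* **Integrals not commuting with a conserved $P_i$.** Repeated commutators, as in [4, 5], give an integral of degree one in the cyclic Cartesian coordinates. In the cylindrical case we take a Fourier component $X=zY+\dots$ in $\phi$ and replace it by $Y^\dagger X$, which commutes with $L_3$. The result is
$$X=i\sum_jx_j\,\delta k_j+f\partial+g, \tag{5}$$
where $\delta=\sum_j\delta k_j\,\partial_{k_j}\ne0$ is a polynomial vector field fixing $E$ and $m$. It is an integral if and only if $f\partial+g-\delta$ preserves families of solutions of $\psi''=Q\psi$. This means $g=-f'/2+\mathrm{const}$ and
$$D_Qf=\delta Q, \tag{6}$$
the classical equation of isomonodromic deformations.

* **Integrals commuting with $P_3$ but not with $L_3$.** A Fourier component, or its adjoint, gives a nonzero operator $f\partial+g$ taking solutions for $m-n/2$ to solutions for $m+n/2$, with $n$ a positive integer. With $h=2g+f'$ and $\Delta=2n(m+a)$, this means
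$$h'=\Delta f,\qquad 2D_{Q+n^2/4}f=\Delta h. \tag{7}$$

These equations are covariant under the Liouville transformation to a new variable $t$,
$$Q\mapsto z_t^2Q-\tfrac12\{z,t\},\qquad f\mapsto f/z_t, \tag{8}$$
where $\{z,t\}$ is the Schwarzian derivative. Thus $f$ is a vector field, and the coefficient $q$ of a parameter in $Q$ is a quadratic differential. In its *flat coordinate* $\int\!\sqrt q$ it equals $1$. Comparing powers of that parameter shows that the coefficients of $f$ and $h$ arise from those of $Q$ by ring operations, differentiations and quadratures.

### 2.2 Local analysis

Let $\mathcal N$ be the ring of formal series $\sum y^cP_c(\log y)$, where the $P_c$ are polynomials and each half-plane $\operatorname{Re}c<\mathrm{const}$ contains finitely many exponents. Order $\mathbb C$ lexicographically, and let $\operatorname{ord}$ denote the least exponent. Put $\mathcal U=\bigoplus_pe^p\mathcal N$, where $p$ runs over polynomials without constant term in fractional powers of $1/y$. Orders and exponents of expressions containing parameters refer to generic parameter values.

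Let $K$ be a differential field with constants $\mathbb C$. A function is *$K$-finite* if it solves a nontrivial homogeneous linear equation over $K$. We use the following standard results.

* The $K$-finite functions form a ring closed under differentiation and under solving inhomogeneous linear equations over $K$. Finitely many of them lie in a Picard–Vessiot ring, which has no nontrivial differential ideals [13, Ch. 1].
* An embedding of $K$ in the Puiseux series extends to embeddings of this ring in $\mathcal U$. The images of a function, its *expansions*, span the solutions of its minimal equation [13, Chs. 1, 3].
* If $\rho$ and $1/\rho$ are $K$-finite, then $\rho'/\rho$ is algebraic over $K$ (Harris–Sibuya [14]).
* A monic linear equation with rational coefficients bounded at infinity, all of whose solutions are meromorphic in $\mathbb C$, has a basis of solutions $R(x)e^{cx}$ with $R$ rational (Halphen [15, Ch. XV]).

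**Lemma 1.** *Let (6) hold with coefficients in $\mathcal U$, and let $F\in\mathcal N$ be a nonzero coefficient of $f$. If $e^p$, $p\neq0$, occurs in $Q$, then $\operatorname{ord}(Fp')\ge0$.*

*Proof.* Suppose not. Order the exponents lexicographically, higher poles first, so that $p>0$. Let $p_1>0$ and $p_2\ge0$ be the largest exponents in $Q$ and $f$. The $e^{p_1+p_2}$ component of $D_Qf$ begins with $(p_1+2p_2)'Q_{p_1}f_{p_2}\neq0$. That of $\delta Q$ vanishes if $p_2>0$, and has order at least $\operatorname{ord}Q_{p_1}$ if $p_2=0$. Both cases are contradictory. ∎

In particular, if $\operatorname{ord}F\le0$, there are no exponentials in $Q$ and, by the quadratures, none in $f$. The next lemma shows that such a point satisfies the trivial monodromy condition of Duistermaat and Grünbaum [16].

**Lemma 2.** *Give $\lambda$ degree two and the other parameters nonnegative integer degrees. Let $Q=\lambda+q_0+\sum_{i\ge1}s_iq_i$, where the $s_i$ are distinct nonconstant monomials in the other parameters, of degrees $d_i\le2$. Let (6) hold with coefficients in $\mathcal N$. Assume that $f$ has degree $N$, that its top part has order $\le0$, and that $\delta$ raises degrees by at most $N$. Then:*

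(i) $\operatorname{ord}Q\ge-2$.

(ii) *Suppose also that $\operatorname{ord}q_i>d_i-2$ whenever $d_i>0$. Then $f$ is a Laurent series. Moreover, for some integer $j\ge0$, both $q_0-j(j+1)y^{-2}$ and all $q_i$, $i\geq1$, belong to the space $\mathcal G_j$ of power series without the terms $y,y^3,\dots,y^{2j-1}$.*

*Proof.* Suppose $Q$ begins with $y^cP(\log y)$, where $c<-2$, or $c=-2$ and $P$ is nonconstant. Let $p=\operatorname{ord}f\le0$. As $2p+c\ne0$, the order of $D_Qf$ is $p+c-1$, whereas $\operatorname{ord}\delta Q\ge c$. So both possibilities are excluded, and (i) follows.

*The leading part.* Put $\lambda=\kappa^2$, and write every other parameter of degree $d$ as $\varepsilon\kappa^d$ with its own indeterminate $\varepsilon$. Give $\kappa^iy^cP(\log y)$ the weight $c-i$. The lowest weight part of $Q$ is $Q^0=\kappa^2+\nu y^{-2}$. Write $D_0=D_{Q^0}$, so that
$$D_0y^p=2\kappa^2p\,y^{p-1}-\tfrac12(p-1)\big(p(p-2)-4\nu\big)y^{p-3}.$$
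The lowest part $f^0$ of $f$ has weight $\le-N$, and $\delta Q$ has weight $\ge-N-2$. Hence $D_0f^0=0$.

In any homogeneous solution of this equation that is polynomial in $\kappa$, the highest power of $\kappa$ has a coefficient independent of $y$. The following coefficients are determined recursively as multiples of $y^{-2},y^{-4},\dots$. The recursion terminates only if $\nu=j(j+1)$. Then $\psi''=Q^0\psi$ has solutions $\psi_\pm=e^{\pm\kappa y}(1+\dots)$, the bracket being a polynomial in $1/(\kappa y)$, and $f^0=c(\varepsilon)\kappa^N\psi_+\psi_-$.

*A pairing.* For $\kappa>0$ let $I(u)=\int u\,\psi_-^2\,dy$ along a loop from $+\infty$ around $0$. Since $D_0$ is skew-adjoint and annihilates $\psi_-^2$, we have $I(D_0u)=0$. Integration by parts also gives $I(L_{f^0}u)=2c(\varepsilon)\kappa^{N+1}I(u)$. By [17, 6.576.4],
$$I(y^\beta)=\frac{e^{2\pi i\beta}-1}{2\sqrt\pi\,\kappa^{\beta+1}}\cdot\frac{\Gamma(\frac\beta2+1)\,\Gamma(\frac{\beta+3}2+j)\,\Gamma(\frac{\beta+1}2-j)}{\Gamma(\frac{\beta+3}2)}. \tag{9}$$
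For $\beta>-2$ the zeros of (9) are simple and occur exactly when $y^\beta\in\mathcal G_j$. Differentiating in $\beta$, we see that $I(y^\beta P(\log y))$ vanishes for all $\kappa$ only if $y^\beta P(\log y)\in\mathcal G_j$.

*The remaining terms.* Write $Q=Q^\flat+Q^\sharp$ and $f=f^\flat+f^\sharp$, where $\sharp$ collects the monomials in $y$ and $\log y$ forbidden by (ii). Suppose some are present, and put
$$\eta=\min(\operatorname{wt}Q^\sharp+2,\ \operatorname{wt}f^\sharp+N)>0.$$
By (6), the Laurent series $\mathcal B=D_{Q^\flat}f^\flat-\delta Q^\flat$ has weight $\ge\eta-N-3$. Its part $b$ of this weight satisfies
$$b+D_0f^\sharp_\eta+L_{f^0}Q^\sharp_\eta=0, \tag{10}$$
where $f^\sharp_\eta$ and $Q^\sharp_\eta$ are the parts of weights $\eta-N$ and $\eta-2$.

The equation $\psi''=Q^\flat\psi$ has Laurent solutions $y^{-j}+\dots$ and $y^{j+1}+\dots$, because no odd term enters the Frobenius recursion up to the resonance. Their lowest weight parts are a basis of solutions for $Q^0$. For any two of these Laurent solutions, $\operatorname{Res}\psi_1\psi_2\mathcal B=0$. This follows from skew-adjointness and from
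$$\psi_1\psi_2\,\delta Q^\flat=(\psi_1\delta\psi_2'-\psi_1'\delta\psi_2)'.$$
Therefore $b$ has zero residue against all of $\ker D_0$, and in particular $I(b)=0$.

Now (10) gives $I(Q^\sharp_\eta)=0$. The monomials in the $\varepsilon$ are distinct, so $Q^\sharp_\eta=0$. By variation of constants all solutions of $D_0u=-b$ are Laurent series, so $f^\sharp_\eta=0$ as well. This contradicts the choice of $\eta$. ∎

We also need a statement about *exponential polynomials*, i.e. finite sums $\sum P_c(x)e^{cx}$.

**Lemma 3.** *Let (6) hold for exponential polynomials $Q,f$, with $Q$ not a polynomial in $x$. Then the part $f_0$ of $f$ with exponent zero is independent of $x$. If $f\ne f_0$, then after rescaling $x$ all exponents are rational, those of $Q$ are $\ge0$ and those of $f$ are $\le0$. In that case the lowest term of $f$ is a multiple of $e^{-\mu x}$, $\mu>0$, and the exponent zero part of $Q$ equals $\mu^2/4$.*

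*Proof.* For nonzero polynomials $P,R$, the expression $L_{Pe^{cx}}(Re^{dx})$ vanishes only if $2c+d=0$ and $P,R$ are constant. Hence in no ordering of the additive group $\mathbb C$ can both $Q$ and $f$ have a positive exponent: the sum of the largest ones would occur in $D_Qf$ but not in $\delta Q$. So their nonzero exponents lie on opposite rational rays.

Comparing degrees in $x$ at an extreme nonzero exponent of $Q$ shows that $f_0$ is constant. The lowest exponent of (6) gives $D_{Q_0}(Pe^{-\mu x})=0$, which forces $Q_0=\mu^2/4$ and $P$ constant. ∎

## 3. Superintegrability of the systems with integrals $P_1,P_2$

Let $\Lambda=\langle1,A_1,A_2\rangle$ and $W=A_1^2+A_2^2+V$. After a transformation (8), $Q$ runs over an affine space $q_0+\Lambda$. We write
$$Q=\lambda+kA+\sigma\bar A+W,\qquad\Lambda_0=\langle1,A\rangle, \tag{11}$$
with the following conventions.

* If $\dim\Lambda=3$, the direction of $\vec B$ varies. We put $A=A_1+iA_2$, $\bar A=A_1-iA_2$, $k=k_1-ik_2$ and $\sigma=k_1+ik_2$. The field $\delta$ must annihilate $E=k\sigma-\lambda$.
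* If $\dim\Lambda=2$, the direction of $\vec B$ is fixed and we may take $A_2=0$. We put $A=A_1$, $k=2k_1$ and omit $\sigma$. Fixing a generic $k_2$ gives a nonzero solution of (6) with a polynomial field $\delta$ on the $(\lambda,k)$ plane. Conversely, any such solution, multiplied by $k_2$, gives an integral (5), with $\delta k_2=(\delta\lambda-2k_1\delta k_1)/(2k_2)$.

Let $\varrho\in\{0,1,2\}$ be the rank, over the rational functions of the parameters, of the fields $\delta$ that occur in (6). The leading forms of the integrals in $x_1,x_2$ span a subalgebra of $\mathbb C[k_1,k_2,E,x_1,x_2]$ stable under both $\partial_{x_i}$. Over $\mathbb C(k_1,k_2,E)$ it is thus generated by $\varrho$ linear forms. Algebraically independent leading forms come from independent integrals, and the count of Section 2.1 applies to this algebra too. So the maximal number of independent integrals is $3+\varrho$.

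### 3.1 The global form of a solution

Take a nonzero solution of (6). Let $N$ be the degree of $f$ in $(\lambda,k)$ and $F$ its top part. Then $\delta\lambda$ and $\delta k$ have degree at most $N+1$; call their parts of this degree $\alpha$ and $\beta$. Also $\delta\sigma$ has degree at most $N$, with top part $\gamma=(\alpha-\sigma\beta)/k$. Thus $\delta$ meets the hypothesis of Lemma 2 when $\lambda,k,\sigma$ have degrees $2,2,0$.

**Step 1: linear equations.** Put $w=A$, $\rho=dz/dw$ and $\ell=\lambda+kw$. The two highest degrees of (6) can be written as
$$\rho\,(\alpha+\beta w)\,\ell^{-1/2}=2\partial_w(F\ell^{1/2}), \tag{12}$$
$$\rho\Big[\tfrac12(\sigma\bar A+W)(\alpha+\beta w)-\ell\big(\tfrac12F_{zzz}+\gamma\bar A+\alpha_1+\beta_1w\big)\Big]\ell^{-3/2}=\partial_w(G\ell^{-1/2}), \tag{13}$$
where $\alpha_1,\beta_1,G$ are polynomial in the parameters and $\alpha_1,\beta_1$ do not depend on $w$.

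Set $k=1$ and expand in powers of $\ell$. An identity of finite sums $\sum a_i\ell^{i-1/2}=\partial_w\sum G_i\ell^{i+1/2}$ means $a_i=(i+\frac12)G_i+\partial_wG_{i-1}$. Solving upwards expresses the $G_i$ through derivatives of the $a_i$. For large $M$ it yields a relation $\sum c_i\partial_w^{M-i}a_i=0$ with nonzero constants $c_i$.

Applied to (12), this shows that $\rho$ is $\mathbb C(w)$-finite and that the coefficients of $F$ lie in $\mathbb C[w,\partial_w]\rho$. The lowest nonzero coefficient of $F$ is a polynomial multiple of $\rho$. Hence, for fixed generic $\sigma$, the coefficients of $F$ satisfy a homogeneous first order linear system over $\mathbb C(w)$.

Let $p$ be the degree of $(\alpha,\beta)$ in $\sigma$, with leading coefficients $(\alpha_*,\beta_*)$. In the coefficient of $\sigma^{p+1}$ in (13), $W$ and $F$ are absent, and $\rho\bar A$ is multiplied by $\frac12(\alpha_*+\beta_*w)+\beta_*\ell\neq0$. So $\rho\bar A$ is $\mathbb C(w)$-finite.

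Let $\mathcal R$ be a Picard–Vessiot ring over $\mathbb C(w)$ containing $\rho$, and $K$ its fraction field. By (13), $W$ is $K$-finite. By the quadratures, so are the coefficients of $f$.

**Step 2: $\rho$ is a unit of $\mathcal R$.** Write $\mathcal R=\mathbb C(w)\mathcal R_0$, with $\mathcal R_0\ni w,\rho$ a differential ring finitely generated as a $\mathbb C$-algebra. We include in $\mathcal R_0$ the inverse of a polynomial vanishing at the singularities of the system for $F$.

If $\rho$ is not a unit, it lies in a maximal ideal of $\mathcal R_0$. Taylor expansion at this ideal defines a differential homomorphism $\mathcal R\to\mathbb C((w-w_0))$, which is necessarily injective. The image of $\rho$ vanishes at $w_0$, to some order $n\ge1$. The image of $F$ does not vanish there, since $w_0$ is an ordinary point of its system. Lemma 2, in the variable $y=\int_{w_0}\rho\,dw$, says that $w-w_0$ is a power series in $y$. But its order is $1/(n+1)$, a contradiction.

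Thus all our functions are $\mathbb C(w)$-finite, and $\rho_w/\rho$ is algebraic.

**Step 3: $F$ is holomorphic.** The values of $F$ are meromorphic vector fields $(F/\rho)\partial_w$ on the compact Riemann surface $\mathcal X$ of the field $\mathbb C(w,\rho_w/\rho)$. In a local coordinate $\tau$, with $q=\ell z_\tau^2\in\Lambda_0$, equation (12) reads
$$2F'+F\,q'/q=(\alpha+\beta w)/\ell. \tag{14}$$
At a given point the right side is holomorphic for generic parameters. If $F$ has order $-p\le0$ there, it follows that $q$ is $\tau^{2p}$ times a unit. In the flat coordinate $y\sim\tau^{p+1}$ of $q$, the field $F$ has order zero. By Lemma 2, $w$ is a Laurent series in $y$, and hence so is $\rho_w/\rho$. These functions generate the function field, so $p=0$.

There are now two possibilities.

* The values of $F$ span one dimension. Choose $x$ so that they are multiples of $\partial_x$. Then $\Lambda_0$ is invariant under $\partial_x$, so it is $\langle e^{ax},e^{bx}\rangle$ or $\langle e^{ax},xe^{ax}\rangle$.
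* They span at least two dimensions. Then $\mathcal X$ is the sphere and they have at most one common zero. Elsewhere $\Lambda_0$ is holomorphic and has no common zero. The sphere has no holomorphic quadratic differentials, so the common zero exists; we put it at $t=\infty$. Then $F=ut+v$ with $v/u$ a nonconstant function of the parameters. By (14), $\Lambda_0$ consists of polynomials.

**Step 4: the remaining coefficients.** Regard the coefficients of $Q$ and $f$ as finite over $\mathbb C(e^{(b-a)x})$, $\mathbb C(x)$ or $\mathbb C(t)$, respectively. At each finite point of the $x$ or $t$ plane, Lemma 2 applies to every expansion, in the flat coordinate of a nonvanishing member of $\Lambda_0$. So all solutions of their minimal equations are meromorphic there. For the coefficient of $\sigma$ they are holomorphic. The same holds for $q_0$ unless $w$ ramifies, which never happens in the $x$ plane.

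At $t=\infty$, and at $e^{(b-a)x}=0,\infty$, Lemma 1 excludes exponentials, so the equations are Fuchsian. Hence $Q$ and $f$ are rational in $t$, or $Q$ is an exponential polynomial in $x$, respectively.

For $\Lambda_0=\langle e^{ax},xe^{ax}\rangle$, Lemma 1 allows only exponentials $e^p$ with $\deg p\le1$ at infinity. The monic minimal equations therefore have bounded coefficients, and Halphen's theorem makes $Q$ an exponential polynomial. In both $x$ cases, quadratures using the member $e^{ax}$ show that $f$ is an exponential polynomial too.

With Lemma 3 we arrive at three alternatives.

**(E)** $f$ is independent of $x$.

**(P)** $\Lambda$ consists of polynomials in $t$ without a common zero, and $q_0,f$ are rational.

**(R)** $F$ is independent of $x$, $\Lambda_0$ is invariant under $\partial_x$, and the case $f\ne f_0$ of Lemma 3 holds. In particular all exponents of $\Lambda$ are positive.

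Here (P) includes the case of $Q$ polynomial in $x$, and so far $F$ has no common zero in (P). If $d$ is the largest degree in $\Lambda$, the leading term of (6) at infinity gives
$$\deg_tf+\deg_tQ\le d+1. \tag{15}$$

**Lemma 4.** *Let $\Pi$ be a two-dimensional space of polynomials. Let $F=ut+v\ne0$ depend polynomially and homogeneously on $q\in\Pi$, with $L_Fq\in\Pi$. Then, after an affine change of $t$, either $\Pi=\langle t^i,t^d\rangle$ and $v=0$, or $\Pi=\langle1,t\rangle$, or $\Pi=\langle t^2,(t-1)^2\rangle$ and $u\neq0$.*

*Proof.* If $u=0$ or $\tau=-v/u$ is constant, then $\Pi$ is invariant under $\partial_t$ or $(t-\tau)\partial_t$, and we are done. Otherwise take a monic basis with $d=\deg q_1>\deg q_2$, and assume $d\geq2$. For $q=q_1+eq_2$ we have
$$(t-\tau(e))q'-d\,q\in\mathbb Cq_2.$$
The coefficient of $t^{d-1}$ shows that $\deg q_2=d-1$. Letting $e\to\infty$ shows that $\tau(\infty)$ is finite, say zero, and that $q_2=t^{d-1}$.

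Take $q_1=t^d+p$ with $\deg p\le d-2$. Then $(t-\tau)p'-d\,p=(d-1)\tau e\,t^{d-2}$. If $\deg p=i\ge1$, the coefficient of $t^{i-1}$ makes $\tau$ constant. So $p$ is a nonzero constant and $d=2$. The space $\langle t,t^2+p\rangle$ is spanned by two squares. ∎

### 3.2 Magnetic field of fixed direction

**Case (E).** Here $\Lambda$ is invariant under $\partial_x$ and $q_0'\in\Lambda$. This gives rows 1 and 2 of the table in Theorem 1 below, or row 3 with $\Lambda=\langle1,t\rangle$.

**Case (P).** By Lemma 4, $\Lambda$ is $\langle1,t\rangle$ or $\langle t^2,(t-1)^2\rangle$. By (15), $q_0=O(t^2)$. If $q_0$ has no poles, we get row 3.

Poles can occur only for the second space, at $t=0$ or $t=1$. Near $0$, the flat coordinate $y=t-t^2/2$ gives $t^2/(t-1)^2=y^2+3y^3+\dots$. Lemma 2 therefore forces $j=1$, and all solutions of $\psi''=Q\psi$ are meromorphic. For $Q=2t^{-2}+c_{-1}t^{-1}+c_0+c_1t+\dots$ this means
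$$c_{-1}^3-4c_{-1}c_0+4c_1=0.$$
The condition must persist when a multiple of $(t-1)^2$ is added, so $c_{-1}=-2$. It then determines the polynomial part of $q_0$ modulo $\Lambda$. Using the symmetry $t\mapsto1-t$, we obtain row 5 for one pole and row 6 for two.

**Case (R).** Put $t=e^x$; primes still mean $d/dx$. We may assume $q_0'\notin\Lambda$, since otherwise the system is already covered by (E). Divide $f$ by the coefficient of its lowest term and write $f=f_0+\hat f$, where $\hat f=t^{-\mu}+\dots$ contains the negative exponents. Then $f_0\ne0$ and
$$D_Q\hat f+f_0q_0'\in\Lambda. \tag{16}$$
The negative exponents of (16) determine $\hat f$ recursively as a polynomial in the parameters. Up to terms of lower degree in $x$, the recursion is
$$\hat f_n=-\sum_{d>0}\frac{2(2n-d)}{n(\mu^2-n^2)}\,Q_d\,\hat f_{n-d},\qquad-\mu<n<0, \tag{17}$$
and all these fractions are positive. By (16), $f_0$ is also polynomial, and every coefficient of $D_Q\hat f$ lies in $Y=\Lambda+\mathbb Cq_0'$.

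Shift the parameters to remove any exponential component of $q_0$ lying in $\Lambda$. Let $c>0$ and $c^*$ be the lowest and highest exponents of $q_0'$.

First let $Q=q_0+(s_1+s_2x)t$, and put $M=\lceil\mu\rceil$. By (17), the part of $D_Q\hat f$ of degree $M$ in $s$ begins with $t^{M-\mu}$ times a nonzero polynomial in $s_1+s_2x$ and $s_2$. Its degree in $x$ is $M-1$ if $M-\mu=\frac12$, and $M$ otherwise. Membership in $Y$ requires it to be a function of $s$ times a function of $x$, so this degree is zero. Hence $\mu=c=\frac12$ and $\hat f=t^{-1/2}$. But then $D_Q\hat f$ has a term of exponent zero, which is impossible in $Y$.

So $Q=q_0+s_1t^a+s_2t^b$ with $0<a<b$. The highest exponent of (16) gives $c^*<b$.

*Subcase $c^*\ge a$.* Set $s_2=0$. The highest exponent of (16) gives $f_0=0$, so $D_Q\hat f\in\mathbb Ct^a$. The leading coefficient of $\hat f$ in $s_1$ is then a multiple of $t^{-a/2}$.

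Rescale to $a=2$ and apply Lemma 2 in the coordinate $t$. There $Q=s_1+j(j+1)t^{-2}+p(t)$, with $p$ a nonconstant polynomial in $\mathcal G_j$, and the vector field $t\hat f$ is a Laurent polynomial of degree zero. Since $D_Q(t\hat f)$ is constant, $\deg p=1$, and so $j=0$. Thus $\mu=1$, $q_0'\propto t^3$, and $\hat f=t^{-1}$ for all $s$. Finally $L_{\hat f}t^b\in Y$ gives $b=4$. In the coordinate $t$ this is row 3.

*Subcase $c^*<a$.* At $s=0$, equation (16) gives $f_0=0$ and $D_{q_0}\hat f=0$. So $\hat f|_{s=0}$ has highest exponent $-c^*/2$. If $-p\geq-c^*/2$ is the highest exponent of $\hat f$, then $b-p$ occurs in $D_Q\hat f$, whence $b-p\le a$. Rescale so that $b=a+1$, with $a$ rational. All exponents of $\hat f$ are then $\le-1$.

Put $n=ia+jb-\mu$. By (17), for $n<0$ the coefficient of $s_1^is_2^j$ in $\hat f$ begins with $(-1)^{i+j}\gamma_{ij}t^n$, where $\gamma_{ij}>0$. For $n\ge0$ it vanishes. We set $\gamma_{ij}=0$ in that case and for negative indices. Looking at the same coefficient of $D_Q\hat f$, we find for $n\ge0$
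$$(2n-a)\gamma_{i-1,j}+(2n-b)\gamma_{i,j-1}=0\quad\text{or}\quad n\in\{a,c\}. \tag{18}$$
In particular $n=0$ never occurs.

Let $M=\lceil\mu/a\rceil$ and suppose $M\ge2$. For $(i,j)=(M-j,j)$ the exponent is $n_j=Ma-\mu+j$. On the preceding diagonal the exponents $n_j-a$, $j<M$, start below zero, increase by one and avoid $(-1,0]$. So they are all $\le-1$. Now (18) gives
$$n_0\in\{\tfrac a2,c\},\qquad n_M\in\{\tfrac b2,a,c\},\qquad n_j\in\{c\}\cup(\tfrac a2,\tfrac b2)\quad(0<j<M).$$
Since the interval has length $\frac12$, only two possibilities remain, both with $M=2$ and $n_2=a$.

* $n_0=c$ and $\mu=a+2$. Then $\gamma_{10}=1/a$ and $\gamma_{01}=2/(a+1)$. Equation (18) for $i=j=1$ becomes $a^2-2a-1=0$, contrary to the rationality of $a$.
* $n_0=a/2$ and $n_1=c$, so $a=4$, $c=3$ and $\mu=6$. Then the exponent zero part of $D_{q_0}\hat f$ comes only from the exponent $3$ of $q_0$ and the exponent $-3$ of $\hat f$. It is nonzero, a contradiction.

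Hence $M=1$, and $\hat f$ is independent of $s$. The element $L_{\hat f}t^a\in Y$ has highest exponent $a-c^*/2$. So it is a nonzero multiple of $q_0'$, and $c^*=2a/3$. The highest exponent $b-a/3$ of $L_{\hat f}t^b$ must then equal $a$, so $a=3$ and $b=4$.

Write $L_{\hat f}t^4=\mathrm{const}\cdot t^3+\epsilon L_{\hat f}t^3$. If $\epsilon\ne0$, the lowest exponent forces $\mu=3/2$, and then $t^2$ occurs only on the right. So $\epsilon=0$, which leaves two cases.

* $\hat f=t^{-1}$ and $q_0'\propto t^2$. This is row 3.
* $\hat f=t^{-2}+\gamma t^{-1}$ and $q_0=1+p_1t+p_2t^2$ with $p_1\ne0$. Here $D_{q_0}\hat f=0$ gives $\gamma=-2p_1$ and $p_2=p_1^2$. Scaling to $p_1=1$ and passing to the coordinate $t$ gives row 4.

**Maximal superintegrability.** Let $\delta_1,\delta_2$ be independent. If their top parts are dependent, replace $\delta_2$ by a polynomial combination cancelling them. This lowers the nonnegative integer $\deg\delta_1+\deg\delta_2-\deg(\delta_1\wedge\delta_2)$, so we may assume the top parts independent.

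Then $F_1/F_2$ depends on the point, and a suitable combination falls under the second possibility of Step 3. Both $F_i$ are holomorphic on $\mathcal X$, and of degree at most one in $t$ by (14). So $\partial_t$ is a combination of them and preserves $\Lambda$. Thus $\Lambda=\langle1,t\rangle$, and (15) with $\deg_tf=1$ gives $q_0\in\Lambda$. Conversely, in this case $f=1$ and $f=t$ give independent fields $\delta$. Up to affine changes, $dz^2$ is $dt^2$ or $t\,dt^2$, which gives the systems (20) below.

### 3.3 Magnetic field of variable direction

Taking a real or imaginary part, we assume $f$ real for real $z,k_1,k_2,E$. Let $\tilde F,\tilde\delta$ be the top parts in all three parameters. Then $L_{\tilde F}q=\tilde\delta q$ for $q\in\Lambda$, and $\tilde\delta(k\sigma)=0$. Consequently:

$(*)$ $\tilde F$ is not a multiple of a fixed vector field acting on $\Lambda$ with positive eigenvalues.

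**Case (R) reduces to (P).** By $(*)$, $\tilde F$ has a negative exponent. Let $a$ be the lowest exponent of $\Lambda$. The lowest term of $L_{\tilde F}q$ must vanish, so a generic $q$ and $\tilde F$ begin with multiples of $e^{ax}$ and $e^{-ax/2}$.

Put $t=e^{ax/2}$. The flat coordinate of $q$ is $y=\mathrm{const}\cdot t(1+\dots)$, and in it $\tilde F$ has order zero. Lemma 2, with all parameters of degree two, shows that $Q$ and $f$ are Laurent series in $y$. The field $t\partial_t$ is proportional to a coefficient of $f$, so $t$ is a power series in $y$. Hence in the coordinate $t$, $\Lambda$ consists of polynomials and $q_0,f$ are Laurent polynomials. There is no common zero, because $q(0)\ne0$ and $\Lambda_0$ contains a monomial.

**Case (P).** As $\Lambda$ has no common zero, $\tilde F$ has no poles. By (15), $\tilde F=ut+v$. We claim that $d=2$. This is clear if $u=0$.

Otherwise $v/u$ is nonconstant by $(*)$. The Lie algebra $\langle\partial_t,t\partial_t\rangle$ spanned by the values of $\tilde F$ is real, so $t$ can be chosen real. Divide $(\tilde F,\tilde\delta)$ by the highest possible power of $\sigma$ and restrict to the invariant plane $\sigma=0$. If $d\ge3$, Lemma 4 gives
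$$\Lambda_0=\langle(t-t_0)^i,(t-t_0)^d\rangle,\qquad\bar\Lambda_0=\langle(t-\bar t_0)^i,(t-\bar t_0)^d\rangle,\qquad t_0\ne\bar t_0.$$

These two planes share a nonzero polynomial. If its degree were $d$, its $(i+1)$-st derivative would force $i=d-1$. It would then have two roots of multiplicity $d-1$, which is impossible. So its degree is $i$, and $i=0$.

For $q=c_0t^d+c_1t^{d-1}+c_2t^{d-2}+\dots\in\Lambda$, the expression $(d-1)c_1^2-2d\,c_0c_2$ is now a nonzero multiple of $k\sigma$. Computing its variation under $L_{\tilde F}$ gives $\tilde\delta(k\sigma)=(2d+2)u\,k\sigma\ne0$. This proves the claim.

Thus $\Lambda$ is the space of all quadratics. At every finite point $\tilde F\neq0$ and some member of $\Lambda$ has a simple zero. Lemma 2 gives $j=0$, so $q_0$ and $f$ are polynomials. By (15), either $q_0\in\Lambda$, which is row 3, or we are in case (E).

**Case (E).** Here $\partial_xQ=\delta_0Q$ for a real affine field $\delta_0$ annihilating $k_1^2+k_2^2-\lambda$. With $\mathbf k=(k_1,k_2)$, such a field has $\delta_0\mathbf k=\mathsf M\mathbf k+\mathbf k^0$ and $\delta_0\lambda=2\mathbf k^0\cdot\mathbf k$, where $\mathsf M$ is antisymmetric. The coefficient of $\lambda$ shows that we may take $x=z$. The equation then becomes $\mathbf A'=\mathbf k^0-\mathsf M\mathbf A$, $V'=0$, with $\mathbf A=(A_1,A_2)$. This is the helical undulator of [1].

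**No maximal superintegrability.** If $\varrho=2$, some $\delta$ is a multiple of $\partial_{k_1}+2k_1\partial_\lambda$. For $\tilde\ell=\lambda+2\mathbf k\cdot\mathbf A$, the expression $L_{\tilde F}\tilde\ell$ is then nonzero and independent of $z$. So $dz/\sqrt{\tilde\ell}$ has no periods for generic parameters. Choose $z_0$ with $A_1'A_2''\ne A_2'A_1''$, and parameters for which $\tilde\ell$ has an exact double zero at $z_0$. The integral over a small circle around $z_0$ is nonzero for all nearby parameters, a contradiction.

### 3.4 The classification

**Theorem 1.** *The system (2) has an integral that is not a polynomial in $H,P_1,P_2$ if and only if it is superintegrable. Up to gauge and Euclidean transformations and additive constants, this happens exactly for the helical undulator*
$$\vec A=A_0(\cos\omega z,\ \sin\omega z,\ 0),\qquad V=0,$$
*and for the real systems of the form*
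$$dz=\sqrt R\,dt,\qquad A_i=\frac{S_i}R,\qquad V=\frac{q_0+\frac12\{z,t\}}R-A_1^2-A_2^2. \tag{19}$$
*Here $R,S_1,S_2$ is a basis of $\Lambda$, or $R,S_1$ is a basis and $S_2=0$. The pair $(\Lambda,\ q_0\bmod\Lambda)$ is taken from the table, in which $t$ and the constants may be complex and $T=t(1-t)$.*

| | $\Lambda$ | $q_0$ | $f$ |
|---|---|---|---|
| 1 | $\langle e^{at},e^{bt}\rangle$, $a\ne b$, or $\langle e^{at},te^{at}\rangle$ | $c$ | $1$ |
| 2 | $\langle1,e^t\rangle$ | $ct$ | $1$ |
| 3 | any subspace of $\langle1,t,t^2\rangle$ of dimension 2 or 3 | any element of $\langle1,t,t^2\rangle$ | $ut+v$ |
| 4 | $\langle t,t^2\rangle$ | $\frac34t^{-2}+t^{-1}+1$ | $t^{-1}-2+s_1t$ |
| 5 | $\langle t^2,(t-1)^2\rangle$ | $2t^{-2}-2t^{-1}+1$ | $t^{-2}+2t^{-1}+2-s_1t+s_2(t-1)$ |
| 6 | $\langle t^2,(t-1)^2\rangle$ | $2T^{-2}-6T^{-1}$ | $T^{-2}-s_1t+s_2(t-1)$ |

*Each of these systems has an additional integral of order at most five, and this bound is sharp. The maximally superintegrable ones are exactly*
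$$H=\vec P^2+2bzP_1\qquad\text{and}\qquad H=\vec P^2+\frac{2b}{z^{2/3}}P_1-\frac5{36z^2},\qquad b\ne0. \tag{20}$$

*Proof.* It remains to check sufficiency and the order. In the last column, $s_1,s_2$ are the coordinates of $Q-q_0$ in the displayed basis. Rows 1 and 2 and the undulator are immediate. In row 4,
$$D_Qf=(3s_1^2-4s_2)\,t+4s_1s_2\,t^2.$$
In row 6,
$$D_Qf=2s_1(s_2-2s_1)\,t^2+2s_2(2s_2-s_1)(t-1)^2.$$
Row 5 gives the same expression plus $(s_1+s_2)(4t-2)$, which also lies in $\Lambda$.

In row 3 with $\dim\Lambda=2$, let $\varphi$ be a linear form on the quadratics with kernel $\Lambda$. Take $f=\varphi(Q')t-\varphi(tQ'+2Q)$, or $f=1$ if this vanishes. If $\dim\Lambda=3$, then $f=1$ and $f=t$ define independent affine fields $\delta_1,\delta_2$. Take $\delta=(\delta_2E)\delta_1-(\delta_1E)\delta_2$, or $\delta_1$ if $\delta_1E=0$. Counting $\lambda$ as order two and $k_i$ as order one, the resulting operators (5) all have order at most five.

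For sharpness take row 4 with $R=t+t^2$ and $S_1=t$, where $t>0$. Then $\delta k=-\lambda^2+\dots$ has order four. Since $\varrho=1$, every solution of (6) is a multiple of the tabulated one. The multiplier is a polynomial, as $f$ has a constant coefficient, and it is divisible by $k_2$, as $\delta k_2$ is polynomial. So every integral (5) has order at least five. Commutators with $P_i$ do not raise the order, so the same holds for every additional integral. ∎

For example, row 4 with $R=t^2$ gives, after scaling,
$$H=\vec P^2+2bz^{-1/2}P_1+\alpha z^{-3/2}+4\alpha^2z^{-1}.$$
Formula (19) is the Liouville construction familiar from solvable potentials [18]. The separated equations of rows 3 and 4 include the one-dimensional potentials of Stillinger and Exton, see [19]. The second system in (20) is a magnetic counterpart of the planar system of Post and Winternitz [20].

## 4. Superintegrability of the systems with integrals $L_3,P_3$

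### 4.1 The singularities of the potentials

Put $w=r^2$. For equation (6) let $\lambda=k^2-E$ and $U=V+C^2$, so that $\delta=\alpha(\partial_k+2k\partial_\lambda)$ with $\alpha$ a polynomial. For equation (7) fix a generic $k$, let $\lambda=-E$ and $U=V+(k+C)^2$, and omit the terms with $k$ below. In both cases
$$Q=\ell+2(ma+kwC)+a^2+wU,\qquad\ell=m^2+\lambda w.$$
Give $m,k,\lambda$ the degrees $1,1,2$. Let $F$ be the top part of $f$, of degree $N$.

In case (6), $L_F\ell=2k\alpha_{\rm top}w$, so $F=k\alpha_{\rm top}/\lambda$ is independent of $x$. In case (7), $\deg h\le N+1$, and the conjugate expressions $h_{N+1}\pm2F\sqrt\ell$ have logarithmic derivatives $\pm nm/\sqrt\ell$. Therefore
$$F=c(m,\lambda)\,\frac{(\sqrt\ell-m)^n-(-\sqrt\ell-m)^n}{r^n\sqrt\ell}. \tag{21}$$
In both cases $F$ is a nonzero polynomial in the parameters at every complex $r\ne0$.

The Riccati equation of $\psi''=Q\psi$ has two formal solutions $\pm S-S'/(2S)$, series in decreasing degree, where
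$$S^2=Q+\frac{S''}{2S}-\frac{3S'^2}{4S^2}.$$
Equations (6) and (7) imply, respectively,
$$\delta S=(fS)',\qquad S(m+\tfrac n2)-S(m-\tfrac n2)=\tfrac12\big(\log(\Phi_+/\Phi_-)\big)'. \tag{22}$$
The first identity is standard in WKB analysis [21]: both sides produce the same variation of $Q$, and this determines the variation of $S$ recursively. In the second, $\Phi_\pm=g+f(\pm S-S'/(2S))$, with $S$ taken at $m-n/2$. These series are nonzero, since the Riccati equation has no solution rational in $\lambda$.

Call a form *exact* if it has a primitive rational in the parameters and $\sqrt\ell$. By (22), all homogeneous parts of $(\partial_k+2k\partial_\lambda)S\,dx$ are exact in case (6). In case (7) the same holds for the parts of negative degree of $[S(m+\frac n2)-S(m-\frac n2)]\,dx$.

**Lemma 5.** *If $\chi(w)\ell^{-3/2}dw$ is exact, then $\chi$ lies in the space $\mathcal T$ spanned by the polynomials and the functions $(w-e_0)^{-i-1/2}$, where $e_0\in\mathbb C$ and $i=0,1,\dots$*

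*Proof.* With $e=-m^2/\lambda$ we have $\chi=(w-e)G_w-G/2$, where $G$ is rational in $e$. A pole of $G$ depending on $w$ would survive on the right, so all poles are fixed. At a pole $e_0$, the coefficients $G_i$ of $(e-e_0)^{-i}$ satisfy
$$(w-e_0)\partial_wG_i-\tfrac12G_i=\partial_wG_{i+1}.$$
By descending induction they are combinations of $(w-e_0)^{1/2},(w-e_0)^{-1/2},\dots$. The contribution of this pole to $\chi$ is $-\partial_wG_1\in\mathcal T$. The same induction shows that the polynomial part of $G$ has polynomial coefficients. ∎

Write $S=\sqrt\ell+S_0+S_{-1}+\dots$. Polynomials in $w$ times $\ell^{-i-1/2}dw$ are exact; this disposes of $\partial_m^3\sqrt\ell\,dx$ and of the field-independent term of $S_{-1}$. Modulo exact forms,
$$S_0=\frac{ma+kwC}{\sqrt\ell},\qquad 4S_{-1}\,dx\equiv\Big[\frac Z{\sqrt\ell}-\frac{2kmaC+k^2wC^2}{\ell^{3/2}}\Big]dw,\qquad Z=U+2(a^2)_w. \tag{23}$$
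In case (7), applying $\partial_m$ gives $a,Z\in\mathcal T$. In case (6), applying $\partial_k+2k\partial_\lambda$ and separating the powers of $k$ shows that
$$a,\qquad wC,\qquad(w^2C^2)_w,\qquad w(Z+2C^2)$$
lie in $\mathcal T$. Local expansions of elements of $\mathcal T$ have no negative integer powers, so $wC$ is a polynomial.

We now exclude a singularity at $r_0\ne0$. Work in the coordinate $y=r-r_0$, and take $\lambda+m^2/r_0^2$ as the parameter $\lambda$ of Lemma 2. Let $\beta=\min(0,\operatorname{ord}a)$. If $\beta<0$, then (23) shows that $Q$ contains the power $y^{2\beta-1}$. In case (6), Lemma 2(i) gives $\beta\ge-\frac12$, and Lemma 2(ii) excludes all half-integer powers.

In case (7) the proof of that lemma applies with $\Delta h$ in place of $\delta Q$, by the following three estimates.

* In the notation of the proof of (i), $\operatorname{ord}\Delta h\ge\min(\beta,\,2\beta+p+1)>p+c-1$. So (i) holds and $\beta\ge-\frac12$.
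* Then $\operatorname{wt}\Delta\ge-1$ and $\operatorname{wt}h\ge\operatorname{wt}f-1$. So again $D_0f^0=0$.
* Let $\sharp$ collect only the half-integer powers. Then $\operatorname{wt}\Delta^\sharp\ge\eta-1$ and $\operatorname{wt}h^\sharp\ge\eta-N$, whence $\operatorname{wt}(\Delta h)^\sharp\ge\eta-N-2$. So (10) holds with $b=0$. The pairing gives $Q^\sharp_\eta=0$, and then $D_0f^\sharp_\eta=0$ gives $f^\sharp_\eta=0$.

Thus in both cases $Q$ is a Laurent polynomial in $r$. By the quadratures, the coefficients of $f$ and $h$ lie in $\mathbb C[r^{\pm1},\log r]$.

### 4.2 Integrals not commuting with $P_3$

The exponent zero part of $Q$ depends on $m$, so Lemma 3 shows that $f$ is independent of $x$. Equation (6) becomes
$$f\,\big[2\lambda w+2ma'+2k(wC)'+(a^2+wU)'\big]=2\alpha w(k+C).$$
The ratio of the bracket to $w(k+C)$ is independent of $x$. Its coefficient of $\lambda$ shows that $C$ is constant, and the other coefficients show that $a'$ and $(a^2+wV)'$ are multiples of $w$. Up to additive constants,
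$$a=br^2,\qquad C=0,\qquad V=-b^2r^2+c/r^2. \tag{24}$$

### 4.3 Integrals not commuting with $L_3$

Taking the highest power of $\log r$, we may assume that $f$ and $h$ in (7) are Laurent polynomials. By (21), $f$ has a pole of order $\mu\ge n$ at $r=0$, and degree $\ge-2$ at infinity.

*The origin.* Suppose $a\sim a_*r^{-p}$ with $p>0$. By (23), $Q$ contains the term $(1+2p)a_*^2r^{-2p}$. The leading terms of (7) force this to be the leading term of $Q$, and give $(1+2p)(\mu+p)^2=n^2$. This is impossible, so $a$ is a polynomial in $w$. The leading terms of (7) then exclude any pole of $Q$. After shifting $m$ and $\lambda$,
$$Q=m^2+2ma(w)+\lambda w+\beta r+u(w),$$
where $\beta$ is a constant, $a(0)=0$, and $u$ is a polynomial divisible by $w^2$.

*Infinity.* Let $D=\max(\deg a,\frac12\deg u)$. Suppose that $D>1$, or that $D=1$ and $\beta\ne0$. Apply (22) with the new degrees $1,D,0$ for $w,m,\lambda$. The top part of $Q$ is now
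$$Q^0=m^2+2a_*mw^D+u_*w^{2D},\qquad(a_*,u_*)\ne(0,0).$$
If $D>1$, differentiate (22) in $\lambda$ and put $\gamma=1$. If $D=1$, take its part odd in $r$ and put $\gamma=\frac12$. In both cases $0<\gamma<D$. The leading term shows that $\partial_m(w^\gamma/\sqrt{Q^0})\,dx$ has a primitive proportional to $P/\sqrt{Q^0}$, with $P$ rational in $r$. With $\theta=w\partial_w$ this reads
$$2Q^0\,\theta P-P\,\theta Q^0=w^\gamma(m+a_*w^D). \tag{25}$$

Comparing orders shows that $P$ has no poles at $r\ne0$; at a double zero of $Q^0$ we use that the right side vanishes. We may keep only the exponents of $P$ in $\gamma+D\mathbb Z$. The lowest of them must be $\gamma$. Let $i$ be the highest.

If $u_*\ne0$, the term $2u_*(i-D)w^{i+2D}$ cannot cancel. If $u_*=0$, the highest term forces $i=\gamma$, and the two coefficients of (25) give $\gamma=D$. Both cases are contradictory.

Thus $a=bw$ and $u=\Omega w^2$, with $\beta=0$ unless $b=\Omega=0$. Suppose $b\neq0$, and let $p$ be the degree of $f$ in $r$. Since $h'=\Delta f$ has no constant term, $p>-2$. The leading terms of (7) then give $\Omega(p+2)^2=n^2b^2$. We have proved:

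**Lemma 6.** *If (7) has a nonzero solution polynomial in $m$ and $E$, then up to additive constants*
$$a=0,\ \ U=\beta/r,\qquad\text{or}\qquad a=br^2,\ \ U=(\Omega-b^2)r^2.$$
*If $b\ne0$, then $\Omega/b^2$ is the square of a nonzero rational number.*

### 4.4 The classification

**Theorem 2.** *The system (3) has an integral that is not a polynomial in $H,L_3,P_3$ if and only if, up to additive constants in $a,C,V$, it is one of the following, with $b,\gamma\ne0$:*

(a) $H=\vec P^2+2bL_3+\omega^2r^2$, *with $\omega/b$ rational and nonzero;*

(b) $H=\vec P^2+2bL_3+c/r^2$;

(c) $H=\vec P^2+(2\gamma P_3+\Omega)\,r^2$;

(d) $H=\vec P^2+(2\gamma P_3+\beta)/r$.

*All four are superintegrable, and none is maximally superintegrable.*

*Proof.* Equation (24) is case (b). Otherwise Lemma 6 holds for $U=V+(k+C)^2$ and all but finitely many $k$. If $b\ne0$, then $\Omega$ is affine in $k$ and takes countably many values, so $C$ is constant and we get (a). If $b=0$, then $C$ and $V+C^2$ lie together in $\langle1,r^2\rangle$ or in $\langle1,1/r\rangle$. This gives (c) and (d).

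In case (a) the two circular modes have the commensurable frequencies $2(\omega\pm b)$. A resonant monomial in their creation and annihilation operators is an integral not commuting with $L_3$. In the other cases additional integrals are, respectively,
$$\vec L^2+\frac{c\,z^2}{r^2},\qquad P_1P_2+(2\gamma P_3+\Omega)x_1x_2,\qquad P_2L_3+L_3P_2+(2\gamma P_3+\beta)\frac{x_1}r.$$
Their principal symbols are independent of $\vec p^{\,2},l_3,p_3$. A constant in $a$ is an Aharonov–Bohm flux, and is included by using the corresponding covariant momenta.

Finally, case (b) is disjoint from the others. So all its integrals commute with $L_3$, while all integrals of (a), (c) and (d) commute with $P_3$. The count of Section 2.1 excludes maximal superintegrability. ∎

The new content here is the completeness of the list at all orders; the classical second order problem is treated in [5]. Systems (c) and (d) have second order integrals and nonconstant magnetic fields, so they are exceptions to the negative statement in Section 4 of [1]. System (c) already appears in [4, Table 1].

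## 5. Superintegrability of the systems with integrals $L_1,L_2,L_3$

By [1], the field is a monopole of some strength $g$, and $V=V(r)$, where now $r=|\vec x|$. With the conserved angular momentum $\vec J$,
$$H=-r^{-1}\partial_r^2\,r+(\vec J^2-g^2)r^{-2}+V.$$
The system always has four independent integrals. Suppose that it has five.

Near the equator, the equations $J_+Y=0$ and $J_3Y=jY$ have the solution $Y_j=Y_0\,((x_1+ix_2)/r)^j$, unique up to a function of $r$. It satisfies $\vec J^2Y_j=j(j+1)Y_j$. We construct an integral taking functions $R(r)Y_j$ to functions of the same form with larger $j$.

By Section 2.1, the principal symbol of some integral does not commute with $\vec l^{\,2}$. The space of symbols is rotation invariant, so we may assume this happens at a point with $\vec l=(0,0,1)$. There the flows of $\vec l^{\,2}$ and $l_3$ are proportional. Hence some $X\in\mathcal I_N$ with $[J_3,X]=nX$, $n\ne0$, has a nonzero principal symbol at this point. Passing to the adjoint if necessary, $n>0$. Applying $X$ to $e^{ij\xi r}Y_j$, with $\xi$ the radial momentum and $j\to\infty$, shows that $X$ does not annihilate all $R(r)Y_j$.

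Choose $X\in\mathcal I_N$ with this last property and with $n$ maximal. Then $[J_+,X]$ annihilates all these functions, so
$$X(RY_j)=(X_jR)\,Y_{j+n},$$
where $X_j$ is a nonzero radial operator, polynomial in $j$. With $R=r^{-1/2}\psi$ and $m=j+\frac12$, the radial equation is (3) with $a=0$ and $U=V-g^2/r^2$. Thus $X_j$ gives a solution of (7), and Lemma 6 applies.

**Theorem 3.** *A monopole with a radial potential is maximally superintegrable, with integrals of any order, if and only if, up to an additive constant,*
$$V=\frac{g^2}{r^2}+\frac\beta r\qquad\text{or}\qquad V=\frac{g^2}{r^2}+\Omega r^2.$$

*Proof.* Necessity was just shown. Sufficiency is known [10, 11, 12], and we recall the integrals. With $\vec\Pi=\vec P+\vec A$, put
$$\vec G=\tfrac12(\vec\Pi\times\vec J-\vec J\times\vec\Pi),\qquad\vec K=\tfrac12(\vec x\times\vec J-\vec J\times\vec x).$$
In the first case $\vec G+\beta\vec x/(2r)$ is conserved. In the second, $[H,\vec G]=2i\Omega\vec K$ and $[H,\vec K]=-2i\vec G$, so $G_3^2+\Omega K_3^2$ is conserved. The symbol $(\vec p\times\vec l)_3$ is independent of $\vec p^{\,2},l_1,l_2,l_3$. ∎

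## 6. Conclusions

For real analytic fields with $\vec B\not\equiv0$, the quantum classification problem in the three classes of [1] is now solved at every order.

1. With the integrals $P_1,P_2$, the superintegrable systems are the helical undulator and the six families of Theorem 1. An integral of order at most five always detects superintegrability. Only the two systems (20) are maximally superintegrable. In particular, neither the undulator nor the constant field with $V=0$ has a fifth integral that is a differential operator.
2. With the integrals $L_3,P_3$, there are four families, all of them only minimally superintegrable.
3. With the integrals $L_1,L_2,L_3$, the second order Coulomb system and the fourth order oscillator are the only maximally superintegrable systems.

As in [1], the two translational integrals were assumed to commute. Noncommuting magnetic translations leave two degrees of freedom after reduction and are not covered by Theorem 1. The classical problem is also separate, since Lemma 2 relies on the quantum term $f'''$.
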